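\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\uE}{\underline{\mathcal{E}}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pt}{\mathbf{p}}
\newcommand{\proj}{\mathsf{proj}\,}
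\numberwithin{equation}{section}

\begin{document}

\title[Elliptic helices of arbitrary period]{Elliptic helices of arbitrary period and the coherence of their regular algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\uE$ be a helix of vector bundles of period $n\geq 3$ on an elliptic curve, and let $\bS(\uE)$ be the associated three-dimensional regular $\ZZ$-algebra. We prove that $\End\uE$ and $\bS(\uE)$ are coherent, with no assumption on their growth. They are noetherian exactly when the growth is polynomial. This forces $n\leq 11$, and the function field of $\bS(\uE)$ is then that of an elliptic quantum plane. We also determine which seeds generate helices. For $n=3$ the answer consists of two explicit inequalities. These results extend the classification of noetherian three-periodic helices by Chan and Nyman to all periods and all growth rates.
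\end{abstract}

\maketitle

We fix an algebraically closed field $k$ of characteristic zero and a smooth elliptic curve $X$ over $k$.

\section{Introduction}

Bondal and Polishchuk \cite{BP} showed how to recover the quadratic regular algebras of Artin, Tate and Van den Bergh \cite{ATV} from three-periodic helices of line bundles on a cubic curve. Chan and Nyman \cite{CN1,CN3} extended the construction to helices $\uE$ of vector bundles on $X$. The endomorphism $\ZZ$-algebra $\End\uE$ is again a cubic divisor in its quadratic cover $\bS^{nc}(\uE)$, and the latter is regular of dimension three. Their main result \cite[Theorem 1.2]{CN3} says that $\End\uE$ is noetherian precisely when it has polynomial growth. The ranks then form Markov triples, and $\bS^{nc}(\uE)$ is noetherian and ${\sf Proj}$-equivalent to an elliptic algebra. So no counterexample to Artin's conjecture on division rings \cite{Artin} arises in this way.

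Two classes of helices lie outside that theorem. The first consists of the helices of exponential growth. For these, \cite{CN3} gives a sufficient condition for existence, but no classification and no finiteness property of $\bS^{nc}(\uE)$. The second consists of the helices of period $n>3$ (Definition \ref{def:helix}). Okawa and Ueda \cite{OU} attached to such a helix a regular $\ZZ$-algebra $\bS(\uE)$, which for $n=3$ is $\bS^{nc}(\uE)$. We treat both classes here.

Let $r_i$ be the rank of $\cE_i$. Let $\Gamma$ be the upper unitriangular $n\times n$ matrix with entries $\chi(\cE_i,\cE_j)$ for $0\leq i<j<n$, and put
\begin{equation}\label{eq:q}
q:=\vec r^{\,T}\,\Gamma^{-1}\vec r,\qquad \vec r=(r_0,\dots,r_{n-1})^T .
\end{equation}
Our main result combines Proposition \ref{prop:dichotomy}, Corollary \ref{cor:main} and Theorem \ref{thm:field}.

\begin{theorem}\label{thm:main}
Let $\uE$ be an elliptic helix of period $n\geq 3$, and let $\Lambda$ be the endomorphism algebra of $\cE_0\oplus\dots\oplus\cE_{n-1}$.
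\begin{enumerate}
\item The algebras $\End\uE$ and $\bS(\uE)$ are left and right coherent. The category $\proj\End\uE$ is equivalent either to ${\sf Coh}\,X$ or to Polishchuk's noncommutative elliptic curve ${\sf C}^\theta$ for a quadratic irrational $\theta$, and $D^b(\proj\bS(\uE))\equiv D^b(\Lambda)$.
\item If either algebra is noetherian on one side, then both are noetherian on both sides. This happens if and only if $\uE$ has polynomial growth, and if and only if $q=0$.
\item In the noetherian case $n\leq 11$, the ranks are $n$-periodic, and
$$\dim\Hom(\cE_i,\cE_{i+n})=(12-n)\,r_i^2 .$$
Furthermore, $\bS(\uE)$ has GK-dimension three, and its function field is isomorphic to that of an elliptic quantum plane.
\end{enumerate}
\end{theorem}

The equation $q=0$ takes the place of the Markov equation. Part (3) shows that no period produces a counterexample to Artin's conjecture. For $n>3$ it identifies ${\sf Proj}\,\bS(\uE)$ only birationally.

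The coherence of $\bS(\uE)$ is the main point, and appears to be new already for $n=3$. Without it, the finitely presented modules would not form an abelian category, and $\proj\bS(\uE)$ would not be defined. Bondal conjectured that every regular algebra is coherent, and Minamoto made the same conjecture for higher preprojective algebras. These conjectures hold in dimension two (see Piontkovski \cite{Pi}). G\'elinas \cite{Ge} disproved them in all dimensions $\geq4$, leaving dimension three open. We do not settle that case in general. We prove a criterion, Theorem \ref{thm:criterion}, which covers the algebras of all non-noetherian elliptic helices.

Next we determine which seeds generate helices. Theorem \ref{thm:seeds} does this for every period. For period three it becomes the following statement (Corollaries \ref{cor:three} and \ref{cor:triples}).

\begin{theorem}\label{thm:introthree}
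Let $\cE_0,\cE_1,\cE_2$ be stable bundles of strictly increasing slope. Put $\Delta_1=\chi(\cE_0,\cE_1)$, $\Delta_2=\chi(\cE_1,\cE_2)$ and $\Delta_3=\Delta_1\Delta_2-\chi(\cE_0,\cE_2)$. These bundles generate an elliptic helix if and only if
\begin{align}
m&:=\Delta_1\Delta_2\Delta_3-\Delta_1^2-\Delta_2^2-\Delta_3^2\geq 0,\label{eq:m}\\
q&\phantom{:}=r_0^2+r_1^2+r_2^2-\Delta_1r_0r_1-\Delta_2r_1r_2+\Delta_3r_0r_2\geq0.\label{eq:qthree}
\end{align}
A triple of positive integers $(\Delta_1,\Delta_2,\Delta_3)$ comes from a helix if and only if $m\geq0$, the three pairwise greatest common divisors have a common value $e$, and either $e$ is odd or some $\Delta_i/e$ is even.
\end{theorem}

This replaces the sufficient condition of \cite[Proposition 10.2]{CN3} by an exact one. Its closest precedent is the classification in \cite{CN2} of two-periodic helices, which give regular algebras of dimension two, by one quadratic inequality.

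\vskip .1in
\noindent{\it Notation and conventions:} Modules are graded right modules unless stated otherwise, and ``coherent'' and ``noetherian'' are meant in the graded sense. We write $\proj A$ for finitely presented modules modulo finite-dimensional ones, and $\equiv$ for a $k$-linear equivalence. As in \cite{CN3}, $(\End\uE)_{ij}=\Hom(\cE_{-j},\cE_{-i})$, and polynomial growth means that $\dim\Hom(\cE_i,\cE_j)$ is bounded by a polynomial in $j-i$. The class of an object of $D^b(X)$ is its vector $(r,d)$ of rank and degree. Thus $\chi((r,d),(r',d'))=rd'-dr'$, and a point has class $\pt=(0,1)$.

\section{Background from noncommutative algebraic geometry}

\subsection{The derived category of $X$}\label{sub:X}
We use the following standard facts; see \cite{At}, \cite{ST} and \cite[Section 9]{Br}.

Every object of $D^b(X)$ is a direct sum of shifts of semistable sheaves. The spherical objects are the shifts of stable bundles and of skyscraper sheaves $\cO_z$. Their classes are the primitive vectors. For non-isomorphic stable bundles, $\Ext^1(\cE,\cF)=0$ if and only if their slopes satisfy $\mu(\cE)\leq\mu(\cF)$.

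For $\cE$ spherical, let $T_\cE\cF$ be the cone of $\RHom(\cE,\cF)\otimes\cE\to\cF$. Then $T_\cE$ is an autoequivalence, and it acts on classes by $w\mapsto w-\chi([\cE],w)[\cE]$. The object $T_\cE^{-1}\cF[1]$ is the cone of the coevaluation map. We have $T_\cE\cE\cong\cE$ and $T_{\cO_z}\cong-\otimes\cO(z)$, and $T_{\Psi\cE}\cong\Psi T_\cE\Psi^{-1}$ for any autoequivalence $\Psi$.

Semistable objects have real phases, those of bundles filling a dense subset of $(0,1)$ in order of slope. An autoequivalence preserves semistability, and moves phases by an increasing homeomorphism of $\mathbb R$ that commutes with adding $1$. This defines a homomorphism from the group of autoequivalences to $\widetilde{SL}_2(\ZZ)$, the braid group on three strands. Under the abelianization map to $\ZZ$, every $T_\cE$ has degree $1$ and the shift $[2]$ has degree $12$.

For irrational $\theta$, the heart ${\sf C}^\theta$ of \cite{Po2} is generated by the semistable sheaves of slope $>\theta$ and the shifts $\cF[1]$ of those of slope $<\theta$. The function $d-\theta r$ is positive on its non-zero objects.

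\subsection{Ample sequences}
Let $\uE$ be a sequence in a Hom-finite abelian category ${\sf C}$, with $\End\cE_i=k$ and $\Hom(\cE_j,\cE_i)=0$ for $j>i$. It is \emph{ample} if $\Hom(\cE_i,-)$ preserves any given epimorphism for $i\ll0$, and if for each $s$ every object is a quotient of a finite sum of $\cE_i$ with $i\leq s$.

\begin{theorem}[{\cite[Proposition 2.3, Theorem 2.4]{Po1}, \cite[Theorem 2.3]{CN3}}]\label{thm:ample}
If $\uE$ is ample, then $\End\uE$ is right coherent and $\proj\End\uE\equiv{\sf C}$. If ${\sf C}$ is also noetherian, then $\End\uE$ is right noetherian.
\end{theorem}

\subsection{Calabi--Yau algebras}\label{sub:CY}
Let $A=\bigoplus_{j\geq0}A_j$ be a locally finite graded algebra which is \emph{bimodule $3$-Calabi--Yau of parameter one}. This means that $A$ has a finite resolution by finitely generated projective bimodules, and that $\RHom_{A^e}(A,A^e)\cong A(1)[-3]$. Over $A$, we regard $\Hom$, $\Ext$ and $\Tor$ as graded vector spaces, and $Y^*$ is the graded dual of $Y$.

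A module is \emph{perfect} if it has a finite resolution by finitely generated projectives, and \emph{torsion} if it is a union of finite-dimensional submodules. Tensoring with the bimodule resolution shows that $A$ has finite global dimension and that finite-dimensional modules are perfect. In particular, torsion modules are closed under extensions. Modules which are bounded below have minimal projective resolutions.

\begin{lemma}\label{lem:duality}
Suppose that $Y$ is finite-dimensional, or that $Y$ is perfect and $Z$ is torsion. Then $\Tor^A_l(Z,Y^*)\cong\Ext_A^{3-l}(Y,Z)(-1)$.
\end{lemma}
\begin{proof}
Van den Bergh duality \cite{VdB} gives
$$\Tor_l^A(Z,Y^*)=HH_l(A,Y^*\otimes_kZ)\cong HH^{3-l}(A,Y^*\otimes_kZ)(-1).$$
If $Y$ or $Z$ is finite-dimensional, then $Y^*\otimes_kZ=\Hom_k(Y,Z)$, whose Hochschild cohomology is $\Ext_A(Y,Z)$. For $Y$ perfect and $Z$ torsion, take the direct limit over the finite-dimensional submodules of $Z$.
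\end{proof}

\section{Helices and their regular algebras}

\subsection{Elliptic helices}
Given spherical objects $\cE_i$, we write $T_i=T_{\cE_i}$ and $v_i=[\cE_i]=(r_i,d_i)$, and we put $\mu_i=d_i/r_i$. The next definition is the acyclic spherical helix of \cite{OU}, for bundles on $X$.

\begin{definition}\label{def:helix}
An \emph{elliptic helix of period $n\geq3$} is a sequence $\uE=(\cE_i)_{i\in\ZZ}$ of stable bundles such that $\Ext^1(\cE_i,\cE_j)=0$ for $i<j$, and
\begin{equation}\label{eq:helix}
\cE_{i-n}\cong T_{i-n+1}\cdots T_{i-1}\,\cE_i[-2]\quad\text{for all }i.
\end{equation}
\end{definition}

For $n=3$ this agrees with \cite[Definition 3.5]{CN3}. Indeed, (\ref{eq:helix}) then says that $T_{i+1}^{-1}\cE_i[1]\cong T_{i+2}\cE_{i+3}[-1]$. The left side lies in degrees $-1,0$ and the right side in degrees $0,1$. So both are sheaves, which is the mutability required there. It also follows that $\Hom(\cE_i,\cE_{i+1})\neq0$, so that the slopes increase strictly when $n=3$.

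To a \emph{seed} $(\cE_0,\dots,\cE_{n-1})$ we attach the autoequivalence
$$\Phi:=T_0T_1\cdots T_{n-1}[-2],$$
and we extend the seed to a sequence in $D^b(X)$ by the rule $\cE_{i-n}=\Phi\cE_i$. Since $T_{i-n}\cong\Phi T_i\Phi^{-1}$, we have $\Phi\cong T_{i+1}\cdots T_{i+n}[-2]$ for every $i$. Hence this sequence is the unique extension satisfying (\ref{eq:helix}). If it is an elliptic helix, we say that the seed \emph{generates} that helix.

\subsection{The regular algebra}\label{sub:regular}
The construction in this subsection is that of Okawa and Ueda \cite{OU}. We include the argument because we need the central element it provides.

Let $\uE$ be an elliptic helix. The $\cE_i$ are pairwise non-isomorphic and, by Serre duality, $\Hom(\cE_j,\cE_i)=0$ for $j>i$. Put $\cV=\cE_0\oplus\dots\oplus\cE_{n-1}$ and $\Lambda=\End\cV$. The projective $\Lambda$-modules $P_i=\Hom(\cV,\cE_i)$, $0\leq i<n$, form a full exceptional collection in $D^b(\Lambda)$. Let $\nu=-\otimes^L_\Lambda\Lambda^*[-2]$ be the shifted Serre functor, and define $P_i$ for all $i$ by $P_{i-n}=\nu P_i$. By \cite{Bo}, any $n$ consecutive $P_i$ form a full exceptional collection, and (\ref{eq:helix}) holds for the $P_i$ with left mutations in place of twists. Set
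$$\bS(\uE)_{ij}=\Hom(P_{-j},P_{-i}),\qquad \Pi=\bigoplus_{j\geq0}\Hom(\nu^j\Lambda,\Lambda).$$

The functor $F=-\otimes^L_\Lambda\cV$ has right adjoint $G=\RHom(\cV,-)$. The complex of bimodules $\RHom(\cV,\cV)$ has cohomology $\Lambda$ in degree $0$ and $\Lambda^*$ in degree $1$. This gives a natural triangle
\begin{equation}\label{eq:triangle}
\nu Z\xrightarrow{\ \gamma_Z\ }Z\longrightarrow GFZ\longrightarrow \nu Z[1].
\end{equation}

\begin{proposition}\label{prop:regular}
The algebra $\Pi$ is bimodule $3$-Calabi--Yau of parameter one, and $g:=\gamma_\Lambda\in\Pi_1$ is central and regular. Modules over $\Pi$ and $\bar\Pi:=\Pi/g\Pi$ are the same as modules over $\bS(\uE)$ and $\End\uE$, respectively. Under this identification $\bar\Pi(-a)$ corresponds to $\bigoplus_i\Hom(\cE_i,\Phi^a\cV)$.
\end{proposition}
\begin{proof}
If $(P,P')$ is an exceptional pair, then $\RHom(P,\nu P')=0$ by Serre duality. So (\ref{eq:triangle}) gives $\RHom(P,P')\cong\RHom(FP,FP')$, and $F$ carries the mutation of the pair to the corresponding twist. By (\ref{eq:helix}), $FP_i\cong\cE_i$ for all $i$. We obtain triangles
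$$\RHom(P_i,P_{j-n})\to\RHom(P_i,P_j)\to\RHom(\cE_i,\cE_j).$$
The first term vanishes for $i<j<i+n$, and the third is concentrated in degree zero for $i<j$. By induction, $\RHom(P_i,P_j)$ is concentrated in degree zero for $i\leq j$. For $i>j$ we have $\Hom(P_i,P_j)=0$: this follows from exceptionality if $j>i-n$, and from $\Hom(P_i,P_j)^*\cong\Ext^2(P_j,P_{i-n})$ otherwise. Thus
\begin{equation}\label{eq:ses}
0\to\Hom(P_i,P_{j-n})\xrightarrow{\gamma_{P_j}\circ-}\Hom(P_i,P_j)\to\Hom(\cE_i,\cE_j)\to0
\end{equation}
is exact for all $i,j$.

In particular $\nu^{-j}\Lambda$ is a module for every $j\geq0$. The case $j=1$ shows that $\Lambda$, which has finite global dimension, has global dimension at most two. So $\Lambda$ is $2$-representation infinite, and $\Pi$ is its preprojective algebra. Such preprojective algebras are bimodule $3$-Calabi--Yau of parameter one \cite{Ke}, \cite[Section 4]{HIO}.

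Naturality gives $\gamma_{P_j}\circ\nu(\gamma_{P_j})=\gamma_{P_j}\circ\gamma_{P_{j-n}}$, so $\nu(\gamma_{P_j})=\gamma_{P_{j-n}}$ by (\ref{eq:ses}). For $s\in\Pi_j$ we conclude that
$$gs=\gamma_\Lambda\circ\nu(s)=s\circ\gamma_{\nu^j\Lambda}=s\circ\nu^j(g)=sg.$$
Modules over $\Pi$ and over $\bS(\uE)$ are both the contravariant linear functors on the full subcategory $\{P_i\}$. The remaining assertions follow from (\ref{eq:ses}).
\end{proof}

When $n=3$, the algebra $\bS(\uE)$ is quadratic by \cite[Theorem 4.2]{BP}, and it agrees with $\End\uE$ in degrees at most two by (\ref{eq:ses}). So it is the quadratic cover $\bS^{nc}(\uE)$.

\begin{remark}\label{rem:dual}
Dualizing exchanges $T_\cE$ with $T_{\cE^\vee}^{-1}$. Hence $(\cE_{-i}^\vee)_i$ is an elliptic helix with the same growth, and its algebras are opposite to those of $\uE$. It therefore suffices to prove our ring-theoretic statements on the right.
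\end{remark}

\section{The numerical classification of helices}

Let $\phi\in SL_2(\ZZ)$ be the action of $\Phi$ on classes. The quadratic form
$$Q(v)=\chi(\phi v,v)$$
is $\phi$-invariant and has discriminant $(\tr\phi)^2-4$. Applying the twists one at a time gives $\phi\pt=\pt-\sum c_iv_i$, where $c_i=r_i-\sum_{j>i}\chi(v_i,v_j)c_j$. That is, $\Gamma\vec c=\vec r$. Since $\chi(v,\pt)$ is the rank of $v$, we get
\begin{equation}\label{eq:Qp}
Q(\pt)=-q .
\end{equation}

\begin{proposition}\label{prop:dichotomy}
Let $\uE$ be an elliptic helix. Then $\mu_i\leq\mu_{i+1}$ and $\mu_i<\mu_{i+n}$ for all $i$, and one of the following holds.
\begin{enumerate}
\item[(P)] We have $\tr\phi=2$ and $q=0$. The integer $\delta=12-n$ is positive, $\phi(r,d)=(r,d-\delta r)$, and
\begin{equation}\label{eq:linear}
\chi(v_{i-an},v_j)=\chi(v_i,v_j)+a\delta r_ir_j .
\end{equation}
The growth is polynomial, and $\Phi$ preserves ${\sf C}:={\sf Coh}\,X$.
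\item[(E)] We have $\tr\phi>2$ and $q>0$. The slopes $\mu_i$ tend to quadratic irrationals $\theta$ as $i\to-\infty$ and $\theta'$ as $i\to\infty$. The growth is exponential, and $\Phi$ preserves ${\sf C}:={\sf C}^\theta$.
\end{enumerate}
\end{proposition}
\begin{proof}
The vanishing of $\Ext^1$ gives $\mu_i\leq\mu_{i+1}$. If $\mu_i=\mu_{i+n}$, then $\cE_i,\dots,\cE_{i+n}$ are mutually orthogonal, and (\ref{eq:helix}) reads $\cE_i\cong\cE_{i+n}[-2]$, which is absurd.

The closed convex cone spanned by the $v_i$ is $\phi$-invariant and lies in the half-plane $r\geq0$. As $\phi$ preserves orientation, it preserves each of the two boundary rays. Also $\Phi$ fixes the limit of the phases of the $\cE_i$ as $i\to-\infty$.

Suppose the cone is the whole half-plane. Then $\phi\pt=\pt$, so $q=0$ and $\phi(r,d)=(r,d-\delta r)$ for some $\delta>0$. This gives (\ref{eq:linear}). The limit phase is $0$, so $\Phi$ preserves ${\sf Coh}\,X$. The functor $T_{\cO_z}^\delta\Phi$ acts trivially on classes and fixes a phase, so it is trivial in $\widetilde{SL}_2(\ZZ)$. Taking degrees gives $\delta+n-12=0$.

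Otherwise the boundary rays are independent eigenvectors with positive eigenvalues. Since $\phi\neq1$, the eigenvalues are $\lambda^{\pm1}$ with $\lambda>1$. So $\tr\phi>2$, and the rays have quadratic irrational slopes $\theta<\theta'$. The limit phase is that of slope $\theta$, so $\Phi$ preserves ${\sf C}^\theta$. Put
\begin{equation}\label{eq:xy}
x=d-\theta r,\qquad y=\frac{\theta'r-d}{\theta'-\theta}.
\end{equation}
These functions are positive on the $v_i$, and
\begin{equation}\label{eq:chixy}
\chi(v,w)=y(v)x(w)-x(v)y(w),\qquad x\circ\phi=\lambda^{-1}x,\qquad y\circ\phi=\lambda y .
\end{equation}
Hence $\chi(v_i,v_{i+an})=(\lambda^a-\lambda^{-a})x(v_i)y(v_i)$ and $Q=(\lambda-\lambda^{-1})xy$. Finally $x(\pt)y(\pt)<0$, so $q>0$.
\end{proof}

Since $\mu_0<\mu_n$, any helix can be reindexed so that $\mu_{n-1}<\mu_n$. The next result therefore describes all elliptic helices.

\begin{theorem}\label{thm:seeds}
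Let $\cE_0,\dots,\cE_{n-1}$ be pairwise non-isomorphic stable bundles with $\mu_0\leq\dots\leq\mu_{n-1}$. They generate an elliptic helix with $\mu_{n-1}<\mu_n$ if and only if
\begin{enumerate}
\item $\cE_n=\Phi^{-1}\cE_0$ is a bundle of slope greater than $\mu_{n-1}$, and
\item $\tr\phi\geq2$ and $q\geq0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Necessity follows from Proposition \ref{prop:dichotomy}. For the converse, we first record a consequence of (2):
\begin{equation}\label{eq:cone}
\parbox{0.8\textwidth}{If $r_0>0$ and $Q(v_0)>0$, then $v_0$ lies in a $\phi$-invariant convex cone $\Omega$ on which $r>0$.}
\end{equation}
Indeed, $Q$ has non-negative discriminant, so the set $\{Q>0\}$ has two components $\pm\Omega$, both convex cones. The eigenvalues of $\phi$ are positive, so $\phi$ preserves each component. By (\ref{eq:Qp}), neither component meets the line $r=0$.

Now assume (1) and (2). Then $Q(v_0)=\chi(v_0,v_n)>0$, so $v_0,v_n\in\Omega$. The vectors $v_1,\dots,v_{n-1}$ lie between these two, so $v_i\in\Omega$ for all $i\in\ZZ$. Thus all ranks are positive, and $\cE_i=\cF_i[s_i]$ with $\cF_i$ a stable bundle and $s_i$ even.

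For $0\leq i<n$ we have $\Hom(\cE_i,\cE_n)\neq0$. Hence $\Hom(\cE_{i+an},\cE_{n+an})\neq0$ for every $a$, which forces $s_{i+an}=s_{n+an}$. Therefore all $s_i$ vanish.

Finally, $\chi(v_i,v_{i+1})\geq0$ for all $i$, with strict inequality when $n$ divides $i+1$. So the slopes are non-decreasing, and two terms of equal slope lie in the same $\Phi$-translate of the seed. Such terms are not isomorphic. It follows that $\Ext^1(\cE_i,\cE_j)=0$ for $i<j$.
\end{proof}

\begin{corollary}\label{cor:three}
Three stable bundles of strictly increasing slope generate an elliptic helix if and only if (\ref{eq:m}) and (\ref{eq:qthree}) hold.
\end{corollary}
\begin{proof}
Inverting $\Gamma$ gives the formula for $q$ in (\ref{eq:qthree}). Put $\Delta_{02}=\chi(v_0,v_2)=\Delta_1\Delta_2-\Delta_3$. Multiplying out the three twists gives
$$\tr\phi=2-\Delta_1^2-\Delta_2^2-\Delta_{02}^2+\Delta_1\Delta_2\Delta_{02}=2+m .$$
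So the two inequalities are condition (2) of Theorem \ref{thm:seeds}, and we must show that they imply condition (1). From $v_3=v_0-\Delta_1v_1+\Delta_3v_2$ we find
\begin{equation}\label{eq:v3}
\chi(v_2,v_3)=\Delta_3,\qquad Q(v_0)=\chi(v_0,v_3)=m+\Delta_2^2 .
\end{equation}
Both numbers are positive when $m\geq0$. By (\ref{eq:cone}), $r_3>0$. So $\cE_3=\cF[s]$, where $s$ is even and $\cF$ is a stable bundle of slope greater than $\mu_2$.

We have $T_1^{-1}\cE_0[1]\cong T_2\cF[s-1]$. Here $T_1^{-1}\cE_0[1]$ is the cone of a map $\cE_0\to\cE_1^{\oplus\Delta_1}$, and $T_2\cF$ is the cone of a map $\cE_2^{\oplus\Delta_3}\to\cF$. Each is spherical, hence concentrated in degree $-1$ or in degree $0$. So $s\in\{0,2\}$. If $s=2$, then the kernel of the first map is non-zero and isomorphic to the cokernel of the second. This gives a non-zero map $\cF\to\cE_0$, contradicting stability.
\end{proof}

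\begin{corollary}\label{cor:triples}
The triples $(\Delta_1,\Delta_2,\Delta_3)$ of three-periodic elliptic helices are those described in Theorem \ref{thm:introthree}.
\end{corollary}
\begin{proof}
We may assume $m\geq0$, so that $\Delta_{02}=\Delta_1\Delta_2-\Delta_3$ is positive. Replacing $\Delta_3$ by $\Delta_{02}$ does not affect the divisibility conditions. We claim that they hold exactly when there are primitive vectors $v_0,v_1,v_2$ with determinants $\Delta_1,\Delta_2,\Delta_{02}$. Up to $SL_2(\ZZ)$, such vectors have the form
$$v_0=(1,0),\quad v_1=(s,\Delta_1),\quad v_2=(s',\Delta_{02}),\qquad s\Delta_{02}-s'\Delta_1=\Delta_2 .$$
If they exist, then $\gcd(\Delta_1,\Delta_{02})$ divides $\Delta_2$, and by symmetry the three pairwise gcds agree. If their value $e$ is even, then $s$ and $s'$ are odd, so $(\Delta_1+\Delta_2+\Delta_{02})/e$ is even. Thus the conditions hold.

Conversely, write $(\Delta_2,\Delta_{02},\Delta_1)=e(a,b,c)$ with $a,b,c$ pairwise coprime. The solutions of $sb-s'c=a$ form a family $(s+tc,s'+tb)$, $t\in\ZZ$. Their entries are prime to $c$ and $b$, respectively. We need both entries to be prime to $e$. For a prime $\ell\mid e$ this excludes at most two values of $t$ modulo $\ell$, and at most one if $\ell\mid bc$. If $\ell=2$ and $bc$ is odd, then $a$ is even, so $s\equiv s'$ and again only one value is excluded. The Chinese remainder theorem proves the claim.

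Given such vectors, $Q$ has non-negative discriminant, so $Q\leq0$ on some primitive vector. After applying an element of $SL_2(\ZZ)$, we may assume that this vector is $\pm\pt$. Then $q\geq0$. As $Q(v_0)>0$ we have $r_0\neq0$, and we may take $r_0>0$. By (\ref{eq:v3}), $v_2$ is a positive combination of $v_0$ and $v_3$. Likewise $v_1$ is a positive combination of $v_0$ and $v_2$. So all ranks are positive by (\ref{eq:cone}), and Corollary \ref{cor:three} applies to any stable bundles in these classes.
\end{proof}

\section{All elliptic helices are ample}

Let $\uE$ be an elliptic helix, and let ${\sf C}$ be the heart from Proposition \ref{prop:dichotomy}. Ampleness was proved in \cite{CN3} for helices of Markov type, and in \cite{CN2} for one family of exponential growth, using estimates from \cite{Po2}. The relation (\ref{eq:helix}) gives a uniform proof.

\begin{proposition}\label{prop:ample}
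The sequence $\uE$ is ample for ${\sf C}$.
\end{proposition}
\begin{proof}
Let $\cF\in{\sf C}$. Decomposing $\cF$ into semistable summands and comparing slopes, we see that $\RHom(\cE_i,\cF)$ is concentrated in degree zero for all $i\leq s$, provided $s\ll0$. This gives the condition on epimorphisms.

Fix such an $s$. Put $\cF_{s+1}=\cF$ and $\cF_j=T_j\cF_{j+1}$ for $s-n<j\leq s$. Write $H^l$ for cohomology with respect to ${\sf C}$. We prove the following by descending induction on $j$.
\begin{enumerate}
\item[(a)] For $i<j$, the complex $\RHom(\cE_i,\cF_j)$ lies in degrees $\leq0$, and the map $\Hom(\cE_i,\cF)\to\Hom(\cE_i,\cF_j)$ is onto.
\item[(b)] We have $H^l(\cF_j)=0$ for $l>0$, and $H^0(\cF_j)$ is the cokernel of the evaluation map $\bigoplus_{i=j}^s\Hom(\cE_i,\cF)\otimes\cE_i\to\cF$.
\end{enumerate}
Consider the triangle $V\otimes\cE_j\to\cF_{j+1}\to\cF_j$, where $V=\RHom(\cE_j,\cF_{j+1})$. By induction, $V$ lies in degrees $\leq0$, and every map $\cE_j\to\cF_{j+1}$ factors through $\cF$. This gives (b). It also gives (a), because $\Ext^1(\cE_i,\cE_j)=0$ for $i<j$.

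Now $\cF_{s-n+1}\cong\Phi\cF[2]$ lies in ${\sf C}[2]$, so its $H^0$ vanishes. By (b), $\cF$ is a quotient of a sum of copies of $\cE_{s-n+1},\dots,\cE_s$.
\end{proof}

The next lemma is a strong form of the failure of the noetherian property in case (E). It will also be our tool for proving coherence.

\begin{lemma}\label{lem:twocopies}
In case (E), there is an injective map $\bar\Pi(-a)^{\oplus2}\to\bar\Pi$ for all $a\gg0$.
\end{lemma}
\begin{proof}
By Proposition \ref{prop:regular}, it suffices to embed $(\Phi^a\cV)^{\oplus2}$ in $\cV$ inside ${\sf C}^\theta$.

We start from an observation used in \cite{Po2}. Let $\cF,\cF'\in{\sf C}^\theta$ be stable bundles with $h=\chi(\cF,\cF')>0$. The cones of the evaluation $\cF^{\oplus h}\to\cF'$ and of the coevaluation $\cF\to\cF'^{\oplus h}$ are spherical, so each lies in ${\sf C}^\theta$ or in ${\sf C}^\theta[1]$. Hence each of these maps is a monomorphism as soon as the function $x$ of (\ref{eq:xy}) is larger on its target than on its source.

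There are infinitely many reduced fractions $d/r$ with $0<d-\theta r<1/r$. Since $r=y+x/(\theta'-\theta)$, one with $r$ large gives a stable bundle $\cG$ with $x(\cG),y(\cG)>0$ and $x(\cG)y(\cG)<1$. By (\ref{eq:chixy}), every $\cG_l=\Phi^l\cG$ is a stable bundle in ${\sf C}^\theta$ satisfying the same inequalities.

For $l\gg0$ and $0\leq i<n$, we have $\chi(\cE_i,\cG_{-l})>0$ and $x(\cG_{-l})>x(\cE_i)$. Fix such an $l$. Coevaluation embeds $\cV^{\oplus2}$ in $\cG_{-l}^{\oplus N}$ for some $N$. For $a\gg0$, the number $h=\chi(\cG_{a-l},\cE_0)$ is at least $N$, and
$$h\,x(\cG_{a-l})<y(\cG_{a-l})\,x(\cE_0)\,x(\cG_{a-l})<x(\cE_0).$$
So evaluation embeds $\cG_{a-l}^{\oplus h}$ in $\cE_0$. Altogether,
$(\Phi^a\cV)^{\oplus2}\hookrightarrow\cG_{a-l}^{\oplus N}\hookrightarrow\cE_0\hookrightarrow\cV$.
\end{proof}

\section{Coherence of the regular algebras}

The noetherian property lifts from $A/gA$ to $A$ by Hilbert's argument. That argument is not available for coherence, since ascending chains over $A/gA$ need not stabilize. We prove the following substitute.

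\begin{theorem}\label{thm:criterion}
Let $A$ be as in Section \ref{sub:CY}, let $g\in A_1$ be central and regular, and put $\bar A=A/gA$. Suppose that $\bar A$ is right coherent, and that there is an injective map $\bar A(-a)^{\oplus2}\to\bar A$ for some $a\geq1$. Then $A$ is right coherent.
\end{theorem}

We keep these hypotheses until the theorem is proved. The plan is to show that a finitely generated right ideal is close to being projective once $g$ is inverted. To do so we compute $\Tor$ against an auxiliary module. Auxiliary modules of small homological dimension are also used in the coherence proofs of \cite{Pi} and, for group algebras, of \cite{JL}.

Write $A_g=A[g^{-1}]$. A \emph{lattice} in an $A_g$-module $W$ is a finitely generated $A$-submodule $J$ with $J_g=W$. Call $W$ \emph{good} if it has a perfect lattice.

\begin{lemma}\label{lem:good}
\begin{enumerate}
\item Every lattice in a good module is perfect.
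\item Finitely generated projective $A_g$-modules are good.
\item An $A_g$-module $N$ with finite-dimensional components is good.
\item The kernel of a surjection of good modules is good.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A finitely presented $\bar A$-module has a resolution by finitely generated projective $\bar A$-modules, and these are perfect over $A$. Since $A$ has finite global dimension, the module is itself perfect over $A$.

Let $J$ and $J'$ be lattices with $J'$ perfect. After multiplying $J'$ by a power of $g^{-1}$, we may assume $J\subseteq J'$. The lattices $J^{(s)}=J+J'g^s$ decrease from $J'$ and reach $J$ after finitely many steps. They satisfy $J^{(s)}g\subseteq J^{(s+1)}\subseteq J^{(s)}$. Suppose $J^{(s)}$ is perfect. Then $J^{(s+1)}/J^{(s)}g$ is a finitely generated submodule of the finitely presented $\bar A$-module $J^{(s)}/J^{(s)}g$. By coherence it is finitely presented over $\bar A$, hence perfect over $A$. So $J^{(s+1)}$ is perfect.

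(2) Free modules of finite rank are good. If $W\oplus W'$ is good, then the sum of a lattice in $W$ and a lattice in $W'$ is perfect by (1). So its summands are perfect.

(3) The lattice $J=N_{\geq0}$ has $J/Jg$ finite-dimensional, hence perfect. For a simple left module $Y$, the element $g$ acts as zero on $\Tor_l(J,Y)$. So this space embeds in $\Tor_l(J/Jg,Y)$, and is finite-dimensional. Thus the minimal resolution of $J$ has finitely generated terms.

(4) A perfect lattice in the source maps onto a lattice in the target, which is perfect by (1). The kernel of this map is a perfect lattice in the kernel.
\end{proof}

\begin{proposition}\label{prop:key}
Let $M'$ be a finitely presented $A$-module and put $W=M'_g$. Then $W$ has an $A_g$-submodule $N$, with finite-dimensional components, such that $W/N$ has projective dimension at most one over $A_g$.
\end{proposition}
\begin{proof}
Let $M$ be the image of $M'$ in $W$. Let $H=\widetilde M/M$ be the largest torsion submodule of $W/M$.

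\emph{Step 1: vanishing for $\widetilde M$.} Let $Y$ be finite-dimensional. The central element $g$ acts nilpotently on $Y$ and invertibly on any $A_g$-module $W'$. Therefore
\begin{equation}\label{eq:vanish}
\Ext^l_A(Y,W')=0\quad\text{for all }l .
\end{equation}
As $W/\widetilde M$ has no torsion, it follows that $\Ext^1_A(Y,\widetilde M)=0$. By Lemma \ref{lem:duality} and passage to direct limits, $\Tor_2^A(\widetilde M,-)$ vanishes on all torsion left modules.

\emph{Step 2: the auxiliary module.} Choose $b,c\in A_a$ whose residues define an injection $\bar A(-a)^{\oplus2}\to\bar A$. Let $K=k(t)$, and use a subscript $K$ for extension of scalars. Put $u=g^a+tb$. The map $(u,c):A_K(-a)^{\oplus2}\to A_K$ reduces modulo $g$ to $(tb,c)$, which is injective. By the snake lemma, $g$ acts surjectively on the kernel of $(u,c)$ and injectively on its cokernel $L$. The kernel is bounded below, so it is zero, and we have an exact sequence
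\begin{equation}\label{eq:L}
0\to A_K(-a)^{\oplus2}\xrightarrow{(u,c)}A_K\to L\to0 .
\end{equation}
The graded $K$-dual $L^*$ is a torsion left module on which $g$ acts surjectively.

\emph{Step 3: $\widetilde M_j$ is finite-dimensional for $j\ll0$.} Call a graded $K$-space \emph{finite} if each of its components is finite-dimensional. Since $M'$ is finitely presented and $L^*$ is finite, $\Tor_1^{A_K}(M'_K,L^*)$ is finite. Every element of $\ker(M'\to M)$ is killed by a power of $g$, so the tensor product of this kernel with $L^*$ is zero. Hence $\Tor_1^{A_K}(M_K,L^*)$ is a quotient of the previous space, and is finite.

By Step 1 we have $\Tor_2^{A_K}(\widetilde M_K,L^*)=\Tor_2^A(\widetilde M,L^*)=0$. So $\Tor_2^{A_K}(H_K,L^*)$ embeds in $\Tor_1^{A_K}(M_K,L^*)$. Applying Lemma \ref{lem:duality} over $A_K$, we conclude that $\Ext^1_{A_K}(L,H_K)$ is finite. By (\ref{eq:L}), this says that for every $j$ the map
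\begin{equation}\label{eq:coker}
H_j\otimes K\longrightarrow(H_{j+a}\otimes K)^{\oplus2},\qquad z\longmapsto(zu,zc),
\end{equation}
has finite-dimensional cokernel.

In sufficiently negative degrees $M$ vanishes, so there $H=\widetilde M\subseteq W$. Thus $g^a:H_j\to H_{j+a}$ is injective for $j\ll0$. Then $u=g^a+tb$ is injective on $H_j\otimes K$, as one sees by clearing denominators and looking at the lowest power of $t$. It follows that the second summand $H_{j+a}\otimes K$ embeds in the cokernel of (\ref{eq:coker}). This completes Step 3.

\emph{Step 4: construction of $N$.} The maps $g:\widetilde M_{j-1}\to\widetilde M_j$ are injective. By Step 3, they are bijective maps of finite-dimensional spaces for all $j$ below some $j_0$. So $N=\bigcap_{l\geq0}\widetilde Mg^l$ is an $A_g$-submodule of $W$ which agrees with $\widetilde M$ in degrees below $j_0$. Its components are therefore finite-dimensional, and $\widetilde M/N$ is bounded below.

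For finite-dimensional $Y$, (\ref{eq:vanish}) gives $\Ext^1_A(Y,\widetilde M/N)=\Ext^1_A(Y,\widetilde M)=0$. So $\Tor_2^A(\widetilde M/N,Y^*)=0$ by Lemma \ref{lem:duality}. The minimal resolution of $\widetilde M/N$ thus has length at most one. Inverting $g$ gives a projective resolution of $W/N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Let $I$ be a finitely generated submodule of a finitely generated projective module $E$. Apply Proposition \ref{prop:key} to $M'=E/I$, and let $I'\subseteq E_g$ be the preimage of $N$. Then $I'$ is projective, and there is an exact sequence
$$0\to I_g\to I'\to N\to0 .$$
The outer terms are finitely generated over $A_g$, so $I'$ is too. By parts (2)--(4) of Lemma \ref{lem:good}, $I_g$ is good. By part (1), its lattice $I$ is perfect, and in particular finitely presented.
\end{proof}

We will use the following theorem of Minamoto \cite{Mi}. If the preprojective algebra $\Pi$ of a $2$-representation infinite algebra $\Lambda$ is right coherent, then
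\begin{equation}\label{eq:minamoto}
D^b(\Lambda)\equiv D^b(\proj\Pi).
\end{equation}
Under this equivalence $\nu$ becomes the degree shift $(-1)$, and the $l$-th cohomology object of $Z$ is represented by $\bigoplus_{j\geq0}\Hom(\nu^j\Lambda,Z[l])$.

\begin{corollary}\label{cor:main}
Parts (1) and (2) of Theorem \ref{thm:main} hold.
\end{corollary}
\begin{proof}
By Proposition \ref{prop:ample} and Theorem \ref{thm:ample}, $\bar\Pi$ is right coherent and $\proj\bar\Pi\equiv{\sf C}$.

In case (P), ${\sf C}$ is noetherian, so $\bar\Pi$ is right noetherian. Then so is $\bS(\uE)$, by the Hilbert basis theorem for a quotient by regular normal elements of positive degree \cite[Proposition 2.6]{CN3}.

In case (E), Lemma \ref{lem:twocopies} and Theorem \ref{thm:criterion} show that $\Pi$ is right coherent. If $(b,c)$ is the injection of Lemma \ref{lem:twocopies}, then $\sum_{l\geq0}b^lc\bar\Pi$ is an infinite direct sum. So neither $\bar\Pi$ nor $\Pi$ is right noetherian.

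The result now follows from Proposition \ref{prop:dichotomy}, Remark \ref{rem:dual} and (\ref{eq:minamoto}).
\end{proof}

\section{Mutations and function fields}

In this section $\uE$ has polynomial growth. By (\ref{eq:linear}) and (\ref{eq:ses}), the Hilbert function of each indecomposable projective $\Pi$-module is eventually a polynomial of degree two. So $\bS(\uE)$ has GK-dimension three.

For fixed $i,j$ and $a\gg0$, the bundle $\mathcal Hom(\cE_{i-an},\cE_j)$ is globally generated. A non-zero map of bundles is non-zero at the generic point, so $\alpha\bar\Pi\beta\neq0$ for all non-zero homogeneous $\alpha,\beta\in\bar\Pi$. Factoring out powers of $g$, we see that the same is true in $\Pi$. Hence $U=\Pi[g^{-1}]_0$ is a prime noetherian ring. Its Goldie quotient ring is a matrix ring over a division ring $k(\uE)$, which we call the \emph{function field} of $\bS(\uE)$.

We first describe $k(\uE)$ using only the functors $F$ and $G$. Let ${\sf N}$ be the thick subcategory of $D^b(\Lambda)$ generated by the image of $G$, together with the objects $Z$ for which $FZ$ has torsion cohomology sheaves.

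\begin{lemma}\label{lem:generic}
We have $D^b(\Lambda)/{\sf N}\equiv D^b({\sf mod}\,k(\uE))$.
\end{lemma}
\begin{proof}
A finitely generated $\Pi$-module $M$ is perfect, so its Hilbert function is eventually a polynomial of degree at most two. Let $\epsilon(M)$ be the quadratic coefficient. This additive function vanishes on $\Pi/c\Pi$ for every regular homogeneous $c$. So it vanishes whenever $M[g^{-1}]_0$ is Goldie torsion over $U$, and it descends to modules over the Goldie quotient ring. There it is non-zero, hence a positive multiple of the length. Thus the quotient of $\proj\Pi$ by the Serre subcategory $\{\epsilon=0\}$ is ${\sf mod}\,k(\uE)$.

Let ${\sf N}'$ consist of the complexes whose cohomology objects have $\epsilon=0$. Equivalently, $Z\in{\sf N}'$ if $\dim\Ext^*(\nu^a\Lambda,Z)=O(a)$ as $a\to\infty$. By (\ref{eq:minamoto}) and \cite[Theorem 3.2]{Miy}, $D^b(\Lambda)/{\sf N}'\equiv D^b({\sf mod}\,k(\uE))$. It remains to prove that ${\sf N}={\sf N}'$.

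The dimension of $\Ext^*(\nu^a\Lambda,G\cF)=\Ext^*(\Phi^a\cV,\cF)$ is $O(a)$. It is bounded exactly when $\cF$ has torsion cohomology. Together with (\ref{eq:triangle}), this gives ${\sf N}\subseteq{\sf N}'$.

For the reverse inclusion it suffices, after filtering, to treat a module $M$ with $\epsilon(M)=0$ on which $g$ is either zero or injective. By naturality, $\gamma_M$ is multiplication by $g$. In the first case, (\ref{eq:triangle}) shows that $M$ is a summand of $GFM$. In the second case $GFM\cong M/Mg$ has bounded Hilbert function, so $FM$ has torsion cohomology.
\end{proof}

The category $D^b(\Lambda)/{\sf N}$ has an analogue for any finite sequence $\mathbf S=(S_1,\dots,S_l)$ of spherical objects of $D^b(X)$. Form the directed dg category of $\mathbf S$, whose morphism complexes are $\RHom(S_i,S_j)$ for $i<j$, $k$ for $i=j$, and $0$ for $i>j$. Its perfect derived category ${\sf D}_{\mathbf S}$ has a full exceptional collection. There is a functor $F:{\sf D}_{\mathbf S}\to D^b(X)$ sending this collection to $\mathbf S$, and $F$ has a right adjoint $G$. Define ${\sf N}_{\mathbf S}$ from $F$ and $G$ as above, and put ${\sf B}(\mathbf S)={\sf D}_{\mathbf S}/{\sf N}_{\mathbf S}$. For the seed of $\uE$ this is the category in Lemma \ref{lem:generic}.

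\begin{lemma}\label{lem:invariance}
Up to equivalence, ${\sf B}(\mathbf S)$ is unchanged by
\begin{enumerate}
\item shifting a member of $\mathbf S$, or a mutation $(S_i,S_{i+1})\mapsto(T_{S_i}S_{i+1},S_i)$;
\item deleting $S_1$, if $S_1$ is a skyscraper sheaf.
\end{enumerate}
\end{lemma}
\begin{proof}
The operations in (1) only change the exceptional collection in ${\sf D}_{\mathbf S}$, because forming the directed category commutes with mutation \cite{OU}.

For (2), let $\mathbf S'$ be the shorter sequence, with functors $F'$ and $G'$. Then ${\sf D}_{\mathbf S}=\langle E,{\sf D}_{\mathbf S'}\rangle$ with $FE=S_1$, so $E\in{\sf N}_{\mathbf S}$. The right adjoint $\rho$ of the inclusion of ${\sf D}_{\mathbf S'}$ identifies ${\sf D}_{\mathbf S}/\langle E\rangle$ with ${\sf D}_{\mathbf S'}$, and $G'=\rho G$. The cone of $\rho Z\to Z$ lies in $\langle E\rangle$. So $FZ$ has torsion cohomology if and only if $F'\rho Z$ does. Thus $\rho$ carries the generators of ${\sf N}_{\mathbf S}$ onto those of ${\sf N}_{\mathbf S'}$.
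\end{proof}

\begin{theorem}\label{thm:field}
If $\uE$ has polynomial growth, then $k(\uE)\cong k(\underline\cL)$ for some three-periodic elliptic helix $\underline\cL$ of line bundles on $X$. That is, $k(\uE)$ is the function field of an elliptic quantum plane.
\end{theorem}
\begin{proof}
We use Moishezon's theorem \cite[Part II]{Mo}: any two factorizations of $1\in SL_2(\ZZ)$ into twelve conjugates of the matrix of $T_{\cO_z}$ are related by Hurwitz moves.

Let $\mathbf S$ consist of $\delta=12-n$ skyscraper sheaves followed by $\cE_0,\dots,\cE_{n-1}$. By Proposition \ref{prop:dichotomy}, the twelve twists along $\mathbf S$ give such a factorization. By Corollary \ref{cor:three}, line bundles of degrees $-3,0,3$ generate a helix with $m=q=0$. So nine skyscraper sheaves followed by three such line bundles give another factorization.

Mutations of $\mathbf S$ realize the Hurwitz moves, and the matrix of a twist determines the class of the object up to sign. Hence mutations and shifts transform $\mathbf S$ into nine skyscraper sheaves followed by line bundles $\cL_0,\cL_1,\cL_2$ of degrees $-3,0,3$. Let $\underline\cL$ be the helix that these generate. It has $r_{i+3}=r_i=1$. Lemmas \ref{lem:generic} and \ref{lem:invariance} give
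$$D^b({\sf mod}\,k(\uE))\equiv{\sf B}(\mathbf S)\equiv D^b({\sf mod}\,k(\underline\cL)).$$
Taking endomorphisms of an indecomposable object gives $k(\uE)\cong k(\underline\cL)$. Finally, $\bS(\underline\cL)=\bS^{nc}(\underline\cL)$ defines an elliptic quantum plane \cite{BP}, \cite[Corollary 9.5]{CN3}.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{remark}
Every period $3\leq n\leq11$ occurs with polynomial growth. Embed $X$ as an anticanonical curve in a del Pezzo surface of degree $12-n$. The surface carries a geometric helix of bundles \cite{BS}, and this restricts to an elliptic helix by the argument of \cite[Proposition 4.4]{CN3}. The relation between del Pezzo surfaces and the factorizations above, without the added points, is studied by Harder and Thompson \cite{HT}.
\end{remark}

\section{Non-noetherian examples in every period}

\begin{example}
Take line bundles of degrees $-a,0,b$ with $a,b\geq1$. Then $\Delta_3=ab-a-b$, and
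$$q=(a-2)(b-2)-1,\qquad m=a^2(b-2)+b^2(a-2)-2ab .$$
By Corollary \ref{cor:three}, they generate a helix exactly when $a,b\geq3$. The growth is exponential unless $a=b=3$. Since all three ranks are equal, these seeds are not covered by \cite[Proposition 10.2]{CN3}.
\end{example}

\begin{example}
Let $n\geq3$ and put $\beta=n-2$. Choose $a$ with $\kappa:=\beta(a-1)-2\geq0$. Let $\cE_0$ and $\cE_{n-1}$ be line bundles of degrees $-a$ and $a$, and let $\cE_1,\dots,\cE_\beta$ be distinct line bundles of degree zero. One computes
$$\tr\phi=2+2a^2\kappa,\qquad q=(a-1)\kappa .$$
The cone $\mathcal R$ of the coevaluation $\cE_0\to\bigoplus_{i=1}^\beta\cE_i^{\oplus a}$ is a stable bundle of class $(\beta a-1,a)$. We have $h:=\chi(\mathcal R,\cE_{n-1})=a(\beta a-2)>0$. The object $\cE_n$ is the cone of $\mathcal R\to\cE_{n-1}^{\oplus h}$. It has rank $a\kappa+1>0$, so it is a bundle, and $\chi(\cE_{n-1},\cE_n)=h>0$. By Theorem \ref{thm:seeds}, the seed generates an elliptic helix of period $n$.

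The cases with $\kappa=0$ have the numerical data of the standard helices on $\mathbb P^2$ and $\mathbb P^1\times\mathbb P^1$. In all other cases, $\bS(\uE)$ is a three-dimensional regular algebra which is coherent but not noetherian.
\end{example}

\end{document}
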